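\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[margin=2.1cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\begin{document}
\title{Curvature measures of excursion sets observed on arbitrary point clouds: optimal accuracy and the resolution needed for a central limit theorem}
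\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth stationary random field on $\R^d$ is observed only through the indicator of one excursion set, at the points of a cloud of mesh $\delta$ in a window $T$. We determine, up to factors $\delta^{-\eps}$, how much geometry these data contain. The cloud is arbitrary, and the field need not be isotropic or Gaussian; the only non-degeneracy assumption is a bound on the joint density of its value and gradient. For every $k=0,\ldots,d$ we estimate the $k$-th Lipschitz-Killing curvature measure with mean error $\delta^{\min(d,k+2)-\eps}$ per unit volume, and we show that these exponents are optimal. For mixing fields and $k\le d-1$, we then locate the resolution at which discretization becomes statistically negligible. If $\mathrm{vol}(T)\,\delta^{2k+4-\eps}\to0$, the estimated curvatures of orders $k,\ldots,d$ satisfy the same joint central limit theorem as under continuous observation. If $\mathrm{vol}(T)\,\delta^{2k+4}\to\infty$, no estimator of the $k$-th curvature density attains the rate of that theorem, in the minimax sense.
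\end{abstract}

\section{Introduction}

\subsection{Motivations}

The volume, the surface area and the other Lipschitz-Killing curvatures of an excursion set are standard statistics of a random field (see \citet{AT07}). Their asymptotic normality in large windows is known for many fields (see, \emph{e.g.}, \citet{Mu17}, \citet{KV18}), provided the excursion set is known at every point. Actual data consist of finitely many points, each marked black or white. Two questions follow. How accurately do such data determine the curvatures? And how dense must the points be for the continuous limit theory to remain usable?

Replacing the excursion set by a union of cells gives a surface area that stays biased as the mesh $\delta$ tends to zero (\citet{TY16}, \citet{BD21}). Our starting point is the work of \citet{CDD22}. They show that for an \emph{isotropic} field the bias factor depends only on the dimension, whatever the point cloud. On the \emph{hypercubic lattice} they deduce a joint central limit theorem (CLT) for volume and surface area, under the condition $\sigma_d(T)\delta^{1-\eps}\to0$, where $\sigma_d(T)$ is the volume of the window. Better rates and general clouds are left open there.

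Without isotropy no universal correction exists, and surface area algorithms that count configurations of fixed size are biased (\citet{Sv14}). \citet{CDO24} give a consistent and asymptotically normal perimeter estimator for anisotropic planar fields on the square lattice. For all curvatures in general dimension, the best rates we know are linear in $\delta$ (\citet{HKS17}, \citet{CC24}). For the volume of a randomly translated oval or ball, counting lattice points gives an error $O(\delta^{(d+1)/2})$ (\citet{Ke48}, \citet{KR53}).

We answer both questions, up to an arbitrarily small loss in the exponents, for every dimension $d\ge2$, every curvature and every point cloud, and without isotropy.
\begin{itemize}
\item The $k$-th curvature measure can be estimated with mean error $\delta^{\min(d,k+2)-\eps}$ per unit volume (Theorem~\ref{thm:error}), and no larger exponent is possible (Theorem~\ref{thm:lower}). In $\R^3$, the volume, surface area and integrated mean curvature are thus recovered to order $\delta^{3-\eps}$, which is essentially the volume of one voxel.
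\item For $k\le d-1$, the continuous joint CLT for the curvatures of orders $k,\ldots,d$ survives discretization when $\sigma_d(T)\delta^{2k+4-\eps}\to0$ (Theorem~\ref{thm:clt}). When $\sigma_d(T)\delta^{2k+4}\to\infty$, no method attains its rate uniformly over the fields considered (Theorem~\ref{thm:necessary}). For volume and surface area, fewer than $\sigma_d(T)^{3/2}$ points suffice, whereas the condition of \citet{CDD22} asks for more than $\sigma_d(T)^{d+1}$.
\end{itemize}
The exponents have two origins. A displacement of the boundary much smaller than $\delta^d$ typically changes no colour. Also, components of diameter below $\delta$ occur about $\delta^2$ times per unit volume, and each carries a curvature mass of order $\delta^k$.

Our estimators fit polynomial graphs to the data, an idea from \citet{KT93}. With $n$ independent uniform points, such fits recover a $C^s$ boundary at rate $n^{-s/(s+d-1)}$, while a regular grid only gives $n^{-1/d}$ in the worst case. The key result here (Theorem~\ref{thm:gap}) is that the randomness of the field makes \emph{every} cloud come about as close to the level set as an independent sample would. Its proof averages over translations, as in \citet{Ke48}. Since we have neither a random rotation nor a curvature condition, it also needs an oscillatory integral estimate valid for all polynomial phases (Lemma~\ref{lem:osc}). The price of these results is smoothness: \citet{CDD22} treat $C^2$ fields, whereas we use a number of derivatives that grows as $\eps\to0$.

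The rest of this section introduces the measures and their estimators. Section~\ref{sec:error} treats the estimation error and Section~\ref{sec:clt} the CLT. The proofs postponed in these two sections are given in Sections~\ref{sec:proofs2} and~\ref{sec:proofs3}.

\subsection{Curvature measures and assumptions}

We write $\sigma_k$ for the $k$-dimensional Hausdorff measure, $B(x,r)$ for a closed ball, and $|D^jf|$ for the operator norm of the $j$-th derivative of $f$. For a closed set $A\subset\R^d$ with smooth boundary and a bounded function $f$ with compact support, put
\[
C_d(A;f):=\int_Af\,\rmd\sigma_d,\qquad C_k(A;f):=\int_{\partial A}f\,e_{d-1-k}\,\rmd\sigma_{d-1},\quad 0\le k\le d-1,
\]
where $e_j$ is the $j$-th elementary symmetric function of the principal curvatures. Up to positive constants, these are the Lipschitz-Killing curvature measures of $A$. In particular $C_{d-1}$ is the surface area, and $C_0$ gives the Euler characteristic. For a ball of radius $r$, the total mass of $C_k$ is $c_kr^k$ with $c_k>0$.

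Fix a level $u\in\R$ and a random field $X$ on $\R^d$, $d\ge2$. Let $E:=\{X\ge u\}$ and $L:=\{X=u\}$. We assume throughout:
\begin{enumerate}[label={($\mathcal A$\arabic*)},start=0]
\item\label{A0} $X$ is stationary with $C^\infty$ paths, and $\sup_{[0,1]^d}|D^jX|$ has finite moments of all orders for every $j\ge0$.
\item\label{A1} There are $M_0,\tau_0>0$ such that $\PP(|X(0)-u|\le\tau,\ \nabla X(0)\in B)\le M_0\,\tau\,\sigma_d(B)$ for all $\tau\in(0,\tau_0]$ and all Borel sets $B\subset\R^d$.
\end{enumerate}
Assumption~\ref{A1} holds when $(X(0),\nabla X(0))$ has a bounded density, as in \citet{CDD22}. Smooth stationary Gaussian fields with non-degenerate gradient satisfy both assumptions, as do the associated chi-square fields at levels $u>0$.

By Lemma~\ref{lem:rice} below, $L=\partial E$ is almost surely a smooth hypersurface, and the signed measure $C_k:=C_k(E;\cdot)$ has a total variation $|C_k|$ of finite intensity. For a cube $T$, set
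\[
C_k^T:=C_k(T)/\sigma_d(T),\qquad C_k^*:=\E[C_k^T].
\]
By stationarity, the density $C_k^*$ does not depend on $T$.

\subsection{Estimated curvature measures of excursion sets observed over a point cloud}

\begin{Definition}
A \emph{point cloud of mesh $\delta$} is a deterministic, locally finite set $\cP\subset\R^d$ that meets each of the cubes $I_i:=\delta(i+[0,1)^d)$, $i\in\Z^d$. It is \emph{separated} if its points are at mutual distances at least $c_*\delta$, where $c_*>0$ is a fixed constant. A point of $\cP$ is \emph{black} if it lies in $E$ and \emph{white} otherwise. The \emph{image} in $T$ is the list of colours of the points of $\cP\cap T$.
\end{Definition}

Separation is used only in the lower bounds. To build the estimators, we keep one point in each $I_i$ and discard the others. They depend on one parameter $\theta\in(0,1/20)$, through
\[
\Lambda:=\delta^{-\theta},\qquad N:=\lceil(d+2)/\theta\rceil,\qquad s:=N+2,\qquad\text{so that }\Lambda^{-N}\le\delta^{d+2}.
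\]
Consider the dyadic cubes $Q$ with side $r_Q\in[\Lambda^2\delta,\Lambda^{-1}]$. Write $c_Q$ for the centre of $Q$ and $aQ$ for the concentric cube of side $ar_Q$. A \emph{model} for $Q$ is a function
\[
h(x)=\pm r_Q\big(z_i-\gamma((z_l)_{l\ne i})\big),\qquad z=(x-c_Q)/r_Q,
\]
where $1\le i\le d$ and $\gamma$ is a polynomial of degree at most $s$ with coefficients in $[-4d,4d]$. The model \emph{fits} if $h\ge-\delta^d$ at the black points of $4Q$ and $h\le\delta^d$ at the white ones. Finding such a model amounts to $2d$ linear feasibility problems.

\begin{Definition}\label{def:est}
Call $Q$ \emph{accepted} if some model fits. In that case choose one, $h_Q$, by a fixed rule, and put $H_Q:=\{h_Q\ge0\}$. Order the accepted cubes by decreasing size, and lexicographically within each size. Fix a smooth $\beta:\R^d\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]^d$ and supported in $[-1,1]^d$. With $\beta_Q:=\beta((\cdot-c_Q)/r_Q)$, define
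\[
\chi_Q:=\beta_Q\prod_{Q'\text{ before }Q}(1-\beta_{Q'}),\qquad
\widehat C_k(f):=\sum_{Q\text{ accepted}}C_k(H_Q;\chi_Qf),\quad 0\le k\le d.
\]
\end{Definition}

Thus, at each place, the largest cubes that admit a fit are used. The sum $\sum_Q\chi_Q=1-\prod_Q(1-\beta_Q)$ lies in $[0,1]$ and equals $1$ on every accepted cube. The function $\chi_Q$ vanishes on the accepted cubes larger than $Q$. Since the cubes $2Q$ of a given size have bounded overlap, $|D^j\chi_Q|=O(r_Q^{-j})$, and a set of diameter $O(\delta)$ meets $O(\log(1/\delta))$ of the supports. For small $\delta$, $\widehat C_k(f)$ uses only the image within distance $1$ of the support of $f$. No knowledge of the law of $X$ is needed.

\section{Error of the estimated curvature measures}\label{sec:error}

\paragraph{Conventions.}
We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $d$, $\theta$ and the constants in \ref{A0} and \ref{A1}. We write $a\lessapprox b$ if $a\lesssim\Lambda^cb$ with an exponent $c$ that depends \emph{only on $d$}. Such a factor is below $\delta^{-\eps}$ once $\theta$ is small, and it absorbs powers of $\log(1/\delta)$. The mesh is always assumed small in terms of $d$, $\theta$ and $\tau_0$.

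\paragraph{The local scale.}
Put
\[
Y:=\frac{X-u}{\Lambda},\qquad \rho(x):=\max\big(|\nabla Y(x)|,|Y(x)|^{1/2}\big),\qquad \rho_0:=\Lambda^5\delta.
\]
Let $W$ be the stationary random set of points $x$ such that $|D^jY|\le1$ on $B(x,1)$ for $0\le j\le s+1$. Fix a cube $U$ of side $2$, let $U^+$ be its $2$-neighbourhood, and let $\Omega$ be the event $\{U^+\subset W\}$. By \ref{A0}, $\PP(\Omega^c)=O(\delta^a)$ for every $a$. On $\Omega$, the function $\rho$ is at most $1$ and is $1$-Lipschitz on $U^+$, because the gradient of $|Y|^{1/2}$ is at most $1/2$ wherever $|Y|^{1/2}>|\nabla Y|$.

For $y\in L\cap W$, we call \emph{local coordinates} an orthonormal system $z=(z',z_d)$ centred at $y$ with last axis along $\nabla Y(y)$. Apply the implicit function theorem to $Y(y+\rho(y)\,\cdot)/\rho(y)^2$. In a ball $B(y,c\rho(y))$, with $c=c(d)>0$, it gives
\begin{equation}\label{eq:graph}
E=\{z_d\ge g(z')\},\qquad g(0)=0,\quad\nabla g(0)=0,\quad|D^jg|\lesssim\rho(y)^{1-j}\quad(1\le j\le s+1).
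\end{equation}

\paragraph{Three tools.}
The following lemmas are proved in Section~\ref{sec:tools}.

\begin{Lemma}[Rice-type bounds]\label{lem:rice}
Almost surely $\nabla X\ne0$ on $L$. For bounded open sets $O,B\subset\R^d$,
\begin{equation}\label{eq:rice}
\E\big[\sigma_{d-1}\{y\in L\cap O:\nabla X(y)\in B\}\big]\le M_0\,\sigma_d(O)\,\sigma_d(B)\sup_{v\in B}|v|.
\end{equation}
Moreover, $\E[|C_k|(U)]<\infty$ and $\E[\1_{\Omega^c}|C_k|(U)]=O(\delta^a)$ for all $k$ and $a$.
\end{Lemma}

In what follows, $R$ runs over $1,\frac12,\frac14,\ldots$, and $L_R:=\{y\in L\cap W:R\le\rho(y)<2R\}$. By \eqref{eq:rice},
\begin{equation}\label{eq:area}
\E[\sigma_{d-1}(L_R\cap U^+)]\lessapprox R^{d+1}.
\end{equation}

\begin{Lemma}[Quadrature on a point cloud]\label{lem:quad}
There are closed cubes $I_i^*\supset I_i$ of side $O(\delta)$, called \emph{cells}, and weights $\omega_{i,p}$, $p\in\cP\cap I_i^*$, such that the signed measures $\cD_i(F):=\sum_p\omega_{i,p}F(p)-\int_{I_i}F$ satisfy
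\begin{equation}\label{eq:quad}
|\cD_i(F)|\lesssim\delta^d\sup_{I_i^*}|F|,\qquad\text{and, if }F\in C^N(I_i^*),\qquad|\cD_i(F)|\lesssim\delta^{d+N}\sup_{I_i^*}|D^NF|.
\end{equation}
If $\mu$ is the sum of the $\cD_i$ over $O(\delta^{-d})$ distinct indices, its Fourier transform satisfies
\begin{equation}\label{eq:spectrum}
\int_{|\xi|\le\lambda}|\widehat\mu(\xi)|^2\rmd\xi\lesssim(\delta\lambda)^d\qquad\text{for all }\lambda>0.
\end{equation}
\end{Lemma}

We put $\omega_p:=\sum_i\omega_{i,p}$ and $\cD(F):=\sum_i\cD_i(F)=\sum_p\omega_pF(p)-\int F$.

\begin{Lemma}[Oscillatory integrals on a well-chosen ball]\label{lem:osc}
Let $m,s\ge1$. To every real polynomial $\gamma$ on $\R^m$ of degree at most $s$, one can assign measurably a smooth probability density $a_\gamma$, supported in the unit ball and with $|D^ja_\gamma|\le C(m,s,j)$, with the following property. For every phase $\phi(v)=\lambda\gamma(v)+\zeta\cdot v$ with $\lambda\in\R$, $\zeta\in\R^m$, and all $K,n\ge1$,
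\begin{equation}\label{eq:osc}
\Big|\int a_\gamma e^{\mathrm i\phi}\Big|^2\le C\,\sigma_m\{|v|\le1:|\nabla\phi(v)|\le CK\}+CK^{-n},\qquad C=C(m,s,n).
\end{equation}
\end{Lemma}

For a non-degenerate phase, \eqref{eq:osc} is the usual stationary phase bound. Recovering that bound for degenerate phases by damping or truncation is a classical problem (see \citet{CDMM90}, \citet{Gr16}). Here we may discard all but a fixed fraction of the domain, and this allows a Hessian of any rank, with eigenvalues of any sizes.

\paragraph{A first result on gaps.}
For $y\in L\cap W$ with $\rho(y)\ge\rho_0/4$, let $\Delta(y)$ be the smallest $t\ge\delta^d$ such that $B(y,2\rho(y)/\Lambda^3)$ contains a black point and a white point, both within distance $t$ of $L$. By \eqref{eq:graph}, $\Delta(y)\lesssim\delta$. The next theorem shows that the average gap is far smaller.

\begin{Theorem}\label{thm:gap}
For every point cloud of mesh $\delta$ and every $R\ge\rho_0/4$,
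\[
\E\Big[\int_{L_R\cap U^+}\Delta\,\rmd\sigma_{d-1}\Big]\lessapprox R^2\delta^d.
\]
\end{Theorem}

\begin{proof}
Fix $t\in[\delta^d,C\delta]$ and put $\ell:=R/\Lambda^3$, so that $\ell\ge\Lambda^2\delta/4$. It suffices to show that
\begin{equation}\label{eq:tail}
\E\big[\sigma_{d-1}\{y\in L_R\cap U^+:\Delta(y)>t\}\big]\lessapprox R^2\delta^d/t,
\end{equation}
since integrating in $t$ and using \eqref{eq:area} then gives the theorem.

\emph{Test functions.} For $y\in L_R$, take local coordinates, chosen as a measurable function of $\nabla Y(y)$. Let $\gamma$ be the Taylor polynomial of degree $s$ at $0$ of $v\mapsto g(\ell v)/\ell$. By \eqref{eq:graph}, the two functions differ by $O(\Lambda^{-3s})=O(\delta^{d+2})$ in $C^1$ on the unit ball. Fix a smooth probability density $\varpi$ supported in $[\frac14,\frac12]$, and set
\[
G_y^\pm(z):=\ell^{1-d}a_\gamma(z'/\ell)\;t^{-1}\varpi\big(\pm(z_d-\ell\gamma(z'/\ell))/t\big).
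\]
We regard $G_y^\pm$ as a function of the displacement from $y$. It depends only on $X(y+\cdot)$ and has integral $1$. The support of $G_y^\pm(\cdot-y)$ lies in $B(y,2\ell)$, within distance $t$ of $L$, inside $E$ for the sign $+$ and outside $E$ for the sign $-$. If $\Delta(y)>t$, one of these two functions therefore vanishes on $\cP$, and its quadrature error is $-1$. Hence
\[
\1_{\{\Delta(y)>t\}}\le\sum_\pm|\mu(G_y^\pm(\cdot-y))|^2,\qquad y\in L_R\cap U^+,
\]
where $\mu$ is the sum of the $\cD_i$ over the cells within distance $3$ of $U$.

The surface measure on $L_R$ is jointly stationary with $X$. So the refined Campbell theorem (see \citet{SW08}, Chapter 3) gives, for measurable $F\ge0$,
\[
\E\int_{L_R}F(X(y+\cdot),y)\,\sigma_{d-1}(\rmd y)=\E\int_{L_R\cap[0,1]^d}\int_{\R^d}F(X(y+\cdot),x)\,\rmd x\,\sigma_{d-1}(\rmd y).
\]
With Plancherel's identity in $x$, this bounds the left side of \eqref{eq:tail} by
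\begin{equation}\label{eq:planch}
\int_{\R^d}|\widehat\mu(\xi)|^2S(\xi)\,\rmd\xi,\qquad\text{where}\quad S(\xi):=\sum_\pm\E\int_{L_R\cap[0,1]^d}|\widehat{G_y^\pm}(\xi)|^2\sigma_{d-1}(\rmd y).
\end{equation}

\emph{Frequencies $0<|\xi|\le\Lambda/t$.} We claim that
\begin{equation}\label{eq:porod}
S(\xi)\lessapprox R^2|\xi|^{1-d}.
\end{equation}
This is a directional form of the scattering law of \citet{Po51}. In local coordinates at $y$,
\[
|\widehat{G_y^\pm}(\xi)|\le\Big|\int a_\gamma(v)\,e^{-\mathrm i\ell(\xi'\cdot v+\xi_d\gamma(v))}\rmd v\Big|.
\]
Apply Lemma~\ref{lem:osc} with $K=\Lambda$ and $n\ge d^2/\theta$. Since $|\xi|\le\delta^{-d-1}$, the remainder is $O(\delta^{d^2})=O(|\xi|^{1-d})$, and replacing $\nabla\gamma(v)$ by $\nabla g(\ell v)$ changes the gradient of the phase by $O(1)$. Thus
\[
|\widehat{G_y^\pm}(\xi)|^2\lesssim\ell^{1-d}\sigma_{d-1}\{|z'|\le\ell:|\xi'+\xi_d\nabla g(z')|\le C\Lambda/\ell\}+|\xi|^{1-d}.
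\]
At the point $y'=(z',g(z'))$ of $L$, the gradient $\nabla X(y')$ is parallel to $(-\nabla g(z'),1)$. The condition in braces implies that $\xi$ is within $C\Lambda/\ell$ of the line spanned by this vector. It therefore forces $\nabla X(y')$ into the deterministic open set
\[
B_\xi:=\{v:0<|v|<3\Lambda R,\ \sin\angle(v,\xi)<2C\Lambda/(\ell|\xi|)\},\qquad\sigma_d(B_\xi)\lessapprox R^d(R|\xi|)^{1-d}.
\]
Now integrate over $y$ and exchange the integrals in $y$ and $y'$. For a given $y'$, the relevant $y$ lie in $L\cap B(y',2\ell)$, which has area $O(\ell^{d-1})$. With \eqref{eq:area} we obtain
\[
S(\xi)\lessapprox\E\big[\sigma_{d-1}\{y'\in L\cap(-1,2)^d:\nabla X(y')\in B_\xi\}\big]+R^{d+1}|\xi|^{1-d},
\]
and \eqref{eq:porod} follows from \eqref{eq:rice}. By \eqref{eq:spectrum}, a shell $\lambda/2<|\xi|\le\lambda$ with $\lambda\le\Lambda/t$ contributes $\lessapprox R^2\delta^d\lambda$ to \eqref{eq:planch}. The sum over $\lambda=2^{-j}\Lambda/t$, $j\ge0$, is $\lessapprox R^2\delta^d/t$.

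\emph{Frequencies $|\xi|>\Lambda/t$.} For each fixed $j$ we have $\int|D^jG_y^\pm|\lesssim t^{-j}$, so $|\widehat{G_y^\pm}(\xi)|\lesssim(t|\xi|)^{-j}$. By \eqref{eq:area} and \eqref{eq:spectrum}, these frequencies contribute $\lessapprox R^{d+1}(\delta/t)^d\Lambda^{d-2j}$. Taking $j$ so large that $\Lambda^{d-2j}\le\delta^{d^2}$ completes the proof of \eqref{eq:tail}.
\end{proof}

\paragraph{From gaps to boundaries.}
Work on $\Omega$. Call $x$ \emph{regular} if $\dist(x,U)\le1$ and $\rho(x)\ge\rho_0$, and put $r(x):=\rho(x)/\Lambda^2\ge\Lambda^3\delta$. For a regular $x\in L$ and $r=r(x)$, define
\[
t(x):=\sup_{y\in L\cap B(x,5r)}\ \inf_{y'\in L\cap B(y,r/\Lambda)}\Delta(y').
\]
An infimum is at most an average, so
\begin{equation}\label{eq:tx}
\delta^d\le t(x)\lesssim\delta,\qquad t(x)\,r^{d-1}\lessapprox\int_{L\cap B(x,6r)}\Delta\,\rmd\sigma_{d-1}.
\end{equation}
The next lemma is deterministic. It is proved in Section~\ref{sec:fit}.

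\begin{Lemma}\label{lem:fit}
On $\Omega$, the following statements hold.
\begin{itemize}
\item[i)] For every accepted $Q$, each point of $2Q$ that belongs to $\partial H_Q$ or to $H_Q\triangle E$ is within $O(\delta)$ of $L$.
\item[ii)] If $x$ is regular and $r=r(x)$, then $\sum_Q\chi_Q=1$ on $B(x,10r)$.
\item[iii)] Suppose also that $x\in L$ and that $\chi_Q$ is not identically zero on $B(x,10r)$. In local coordinates at $x$, the set $H_Q$ coincides in $B(x,3r)$ with $\{z_d\ge g_Q(z')\}$, where $|D^j(g_Q-g)|\lesssim t(x)r^{-j}$ for $0\le j\le3$ and $|z'|\le4r$.
\end{itemize}
\end{Lemma}

\paragraph{Error control for all curvature measures.}
For a cube $T$, let $\|\widehat C_k-C_k\|_T$ be the supremum of $|\widehat C_k(f)-C_k(f)|$ over the $1$-Lipschitz functions $f$ supported in $T$ with $|f|\le1$.

\begin{Theorem}\label{thm:error}
Let $X$ satisfy \ref{A0} and \ref{A1}, let $\eps>0$, and let $\theta$ be small enough in terms of $d$ and $\eps$.
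\begin{itemize}
\item[i)] There are $K,\delta_0>0$ such that, for every point cloud of mesh $\delta\le\delta_0$, every cube $T$ of side at least $1$ and every $0\le k\le d$,
\[
\E\big[\|\widehat C_k-C_k\|_T\big]\le K\sigma_d(T)\,\delta^{\min(d,k+2)-\eps}.
\]
For $k=d$, the same bound holds for $\E\int_T|\sum_Q\chi_Q\1_{H_Q}-\1_E|$.
\item[ii)] If $T$ is fixed, then $\delta^{\eps-d}\|\widehat C_k-C_k\|_T\to0$ in probability as $\delta\to0$, for every $k$.
\end{itemize}
\end{Theorem}

\begin{proof}
By a partition of unity, we may assume that $f$ is supported in $U$. Inside $2Q$, the boundary of $H_Q$ is a graph with bounded slope and curvatures $O(1/r_Q)$. Since $r_Q\ge\delta$,
\begin{equation}\label{eq:cellmass}
|\widehat C_k|(I_i^*)\lessapprox\delta^k\qquad\text{for every cell}.
\end{equation}
Together with Lemma~\ref{lem:rice}, this shows that $\Omega^c$ contributes $O(\delta^a)$ for every $a$. From now on we work on $\Omega$.

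\emph{A covering.} Choose a maximal family of regular points $x_j\in L$ such that the balls $B(x_j,r_j/10)$ are disjoint, where $r_j:=r(x_j)$. Put $t_j:=t(x_j)$. The function $r$ is $\Lambda^{-2}$-Lipschitz. Hence the balls $B(x_j,r_j/4)$ cover the regular points of $L$, and the balls $B(x_j,6r_j)$ have bounded overlap. By \eqref{eq:tx} and Theorem~\ref{thm:gap},
\begin{equation}\label{eq:mainsum}
\E\Big[\1_\Omega\sum_jt_jr_j^{k-1}\Big]\lessapprox\delta^d\sum_{\rho_0/4\le R\le1}R^{k-d+2}\lessapprox\delta^{\min(d,k+2)}.
\end{equation}
Take functions $\varphi_j\ge0$, supported in $B(x_j,2r_j)$ and $O(1/r_j)$-Lipschitz, whose sum is at most $1$ and equals $1$ on $\bigcup_jB(x_j,r_j)$. Put $\varphi_*:=1-\sum_j\varphi_j$.

\emph{The regular part.} By Lemma~\ref{lem:fit} \emph{ii)},
\[
(\widehat C_k-C_k)(f\varphi_j)=\sum_Q\big[C_k(H_Q;f\varphi_j\chi_Q)-C_k(E;f\varphi_j\chi_Q)\big].
\]
The proof of that lemma shows that only cubes with $r_Q\ge r_j$ contribute, so there are $O(\log(1/\delta))$ terms. Rescale space by $1/r_j$, which divides $C_k$ by $r_j^k$. The test function becomes $O(1)$-Lipschitz, and the two graphs become $O(t_j/r_j)$-close in $C^2$. The area element and the functions $e_l$ are smooth in the first two derivatives of a graph. Each term is therefore $O(t_jr_j^{k-1})$. For $k=d$, this bounds the volume between the graphs and needs no regularity of $f$. The sum over $j$ is controlled by \eqref{eq:mainsum}.

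\emph{The remaining part.} A point of $U$ within $O(\delta)$ of $L$ and with $\rho>2\rho_0$ lies in some $B(x_j,r_j)$, where $\varphi_*=0$. By Lemma~\ref{lem:fit} \emph{i)} and \emph{ii)}, the restriction of $\varphi_*(\widehat C_k-C_k)$ to $U$ is thus carried by $\{\rho\le2\rho_0\}$.

Call a cell \emph{singular} if it meets $U$ and contains a point where $\rho\le10\rho_0$. Let $\cN$ be the number of singular cells. If $I_i^*$ is singular then $\rho(\delta i)\le11\rho_0$, and by \ref{A1} this has probability $\lessapprox\delta^{d+2}$. Hence
\begin{equation}\label{eq:singular}
\E[\1_\Omega\,\cN]\lessapprox\delta^2.
\end{equation}
By \eqref{eq:cellmass}, the $|\widehat C_k|$-mass of $U\cap\{\rho\le2\rho_0\}$ has mean $\lessapprox\delta^{k+2}$. The same holds for its $|C_k|$-mass. For $k=d$, use \eqref{eq:singular} again. For $k<d$, the curvatures on $L_R$ are at most $1/R$, so \eqref{eq:area} gives a mean $\lessapprox\sum_{R\le2\rho_0}R^{k+1-d}R^{d+1}\lessapprox\delta^{k+2}$. This proves \emph{i)}.

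For \emph{ii)}, note that $|X-u|+|\nabla X|$ has a positive minimum on $U^+$ almost surely. With probability tending to $1$, we thus have $\rho\ge\Lambda^{-2}$ on $U^+$. On this event the remaining part vanishes, and only the scales $R\ge\Lambda^{-2}/2$ enter \eqref{eq:mainsum}. Their contribution is $\lessapprox\delta^d$, and Markov's inequality concludes.
\end{proof}

\paragraph{Optimality.}
The following fields serve for the lower bounds here and in Section~\ref{sec:clt}.

\begin{Example}\label{ex:balls}
From a Poisson process of unit intensity, keep the points that have no other point within distance $10$. Call the result $\Pi$, and let $\lambda_\Pi>0$ be its intensity. Give each $y\in\Pi$ independent marks $v_y$ and $a_y$. The vector $v_y$ has a fixed smooth radial density $\pi$ supported in the unit ball. The number $a_y$ has a density $q\le1$ on $[-1,1]$. Put $z_y:=y+v_y$. Fix a smooth non-increasing function $\Gamma$ with $\Gamma(t)=-t$ for $t\le2$ and $\Gamma(t)=-3$ for $t\ge4$. Define
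\[
X_q(x):=u+\Gamma(|x-z_y|^2-a_y)\ \text{ on }B(z_y,3),\ y\in\Pi,\qquad X_q(x):=u-3\ \text{ elsewhere}.
\]
This field is stationary and isotropic, with bounded derivatives and a finite range of dependence. If $|X_q(0)-u|\le1$, then $(X_q(0)-u,\nabla X_q(0))=(a_y-|z_y|^2,2z_y)$ for some $y$. So \ref{A1} holds with $\tau_0=1$ and $M_0=2\lambda_\Pi$. All these bounds are uniform in $q$. The excursion set is the disjoint union of the balls $B(z_y,\sqrt{a_y})$ with $a_y>0$, and
\begin{equation}\label{eq:ballsdensity}
C_k^*=\lambda_\Pi c_k\int_0^1a^{k/2}q(a)\,\rmd a.
\end{equation}
We write $q_0\equiv\frac12$ for the uniform density.
\end{Example}

\begin{Theorem}\label{thm:lower}
Let $f(x):=\min(1,(5-|x|)_+)$, fix a cube $T\supset B(0,6)$, and let $\cP$ be a separated cloud of small mesh $\delta$. Let $\Theta$ be any function of the image in $T$. With $c>0$ independent of $\delta$, $\cP$ and $\Theta$:
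\begin{itemize}
\item[i)] If $X=X_{q_0}$, then $\E|\Theta-C_k(f)|\ge c\,\delta^{\min(d,k+2)}$ for $0\le k\le d$.
\item[ii)] If $X$ is a centred Gaussian field satisfying \ref{A0} whose spectral support has an interior point, then $\E|\Theta-C_k(f)|\ge c\,\delta^d$ for $1\le k\le d$.
\end{itemize}
\end{Theorem}

The proof is given in Section~\ref{sec:prooflower}.

\begin{Remark}
Some condition on the direction of $\nabla X$, such as \ref{A1}, is necessary. If $X$ depends only on the first coordinate and $\cP=\delta\Z^d$, all rows of the image are equal, and the boundary can move by an amount of order $\delta$ unnoticed.
\end{Remark}

\section{Joint central limit theorem for general point clouds}\label{sec:clt}

\subsection{Debiased estimators for the surface area and volume}

In a large window, centred local errors cancel and only the bias accumulates. For $k\le d-2$, Theorem~\ref{thm:error} already has the exponent $k+2$, and we put $\widetilde C_k:=\widehat C_k$. For the surface area we must gain one more power of $\delta$. We use the divergence theorem to write the area as a volume integral over $E$, and evaluate this integral by counting black points. Correcting a pilot estimate through a linear functional is a familiar device (for image models, see \citet{KK00}). Here stationarity replaces the independence of the sample.

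Let $w:=\Lambda\delta$. Fix a smooth $\psi:\R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$. Let $b_Q$ be the signed distance to $\partial H_Q$, positive inside $H_Q$. Since $w\le r_Q/\Lambda$, it is smooth on $2Q\cap\{|b_Q|<w\}$. For smooth $f$, define
\[
\widehat V:=\sum_Q\chi_Q\,\psi(b_Q/w)\nabla b_Q,\qquad
\widetilde C_{d-1}(f):=-\sum_{p\text{ black}}\omega_p\dv(f\widehat V)(p),\qquad
\widetilde C_d(f):=\sum_{p\text{ black}}\omega_pf(p).
\]

\begin{Proposition}\label{prp:debias}
Let $f$ be supported in $U$, with $|D^jf|\lesssim1$ for $j\le s$, and let $k\in\{d-1,d\}$. There is a centred random variable $Z$, determined by the restriction of $X$ to $U^+$, such that
\[
\E\big|\widetilde C_k(f)-C_k(f)-Z\big|\lessapprox\delta^{d+1},\qquad\E|Z|\lessapprox\delta,\qquad|Z|\lesssim1+\sigma_{d-1}(L\cap U^+).
\]
\end{Proposition}

The proof is given in Section~\ref{sec:proofdebias}.

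\subsection{Joint central limit theorem}

As in \citet{CDD22}, dependence is measured by strong mixing. Let $\alpha(r)$ be the supremum of $|\PP(A\cap B)-\PP(A)\PP(B)|$ over events $A$ and $B$ generated by the values of $X$ on two sets at distance greater than $r$.

Let $T_n:=[-n,n]^d$. Fix a smooth $f_0\ge0$, supported in $[-1,1]^d$, with $\sum_{i\in\Z^d}f_0(\cdot-i)=1$. For $n\ge2$, put
\[
f_n:=\sum_{\|i\|_\infty\le n-2}f_0(\cdot-i),\qquad\widetilde C_k^{T_n}:=\frac{\widetilde C_k(f_n)}{(2n-3)^d}.
\]
The denominator is $\int f_n$. For small $\delta$, the estimator $\widetilde C_k^{T_n}$ uses only the image in $T_n$.

\begin{Theorem}\label{thm:clt}
Let $X$ satisfy \ref{A0} and \ref{A1}, and fix $k_0\in\{0,\ldots,d-1\}$. Assume that, for some $\eta>0$,
\[
\sum_{r\ge1}r^{d-1}\alpha(r)^{\eta/(2+\eta)}<\infty,\qquad\E\big[|C_k|([0,1]^d)^{2+\eta}\big]<\infty\quad(k_0\le k\le d-1).
\]
Let $\eps\in(0,1)$, let $\theta$ be small enough in terms of $d$ and $\eps$, and consider arbitrary point clouds whose meshes $\delta_n$ satisfy
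\begin{equation}\label{eq:regime}
\sigma_d(T_n)\,\delta_n^{2k_0+4-\eps}\longrightarrow0.
\end{equation}
Then $\sqrt{\sigma_d(T_n)}\,(\widetilde C_k^{T_n}-C_k^{T_n})\to0$ in $L^1$ for $k_0\le k\le d$, and
\[
\sqrt{\sigma_d(T_n)}\,\big(\widetilde C_k^{T_n}-C_k^*\big)_{k_0\le k\le d}\stackrel{\mathcal L}{\longrightarrow}\mathrm N(0,\Sigma),\qquad
\Sigma_{kl}=\sum_{i\in\Z^d}\Cov\big(C_k([0,1)^d),C_l(i+[0,1)^d)\big).
\]
\end{Theorem}

\begin{proof}
We use two classical results. The first is Davydov's inequality (see \citet{Do94}): variables $A,B$ generated by sets at distance greater than $r$ satisfy $|\Cov(A,B)|\le8\alpha(r)^{\eta/(2+\eta)}\|A\|_{2+\eta}\|B\|_{2+\eta}$. The second is the theorem of \citet{Bo82}: if a centred stationary field on $\Z^d$ has a moment of order $2+\eta$ and satisfies the above mixing condition, its normalized sums over growing cubes are asymptotically normal, with variance the sum of its covariances. When that sum is zero, the normalized sums tend to zero in $L^2$.

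Apply the second result to linear combinations of the variables $C_k(i+[0,1)^d)-C_k^*$. This gives the stated limit law for $(C_k^{T_n})_k$. Next, $C_k(f_n)-C_k(T_n)$ is a sum of contributions from $O(n^{d-1})$ unit cubes, so its variance is $O(n^{d-1})$ by Davydov's inequality. Since $\E[C_k(f_n)]=(2n-3)^dC_k^*$, it follows that
\[
n^{d/2}\Big(\frac{C_k(f_n)}{(2n-3)^d}-C_k^{T_n}\Big)\longrightarrow0\quad\text{in }L^2.
\]
It remains to show that $\E|\widetilde C_k(f_n)-C_k(f_n)|=o(n^{d/2})$.

For $k_0\le k\le d-2$, Theorem~\ref{thm:error} gives the bound $O(n^d\delta_n^{k_0+2-\eps/2})$, which is $o(n^{d/2})$ by \eqref{eq:regime}. For $k\in\{d-1,d\}$, apply Proposition~\ref{prp:debias} to each $f_0(\cdot-i)$, obtaining variables $Z_i$. The remainders add up to $O(n^d\delta_n^{d+1-\eps/2})=o(n^{d/2})$ in $L^1$. The $Z_i$ are bounded in $L^{2+\eta}$ and tend to zero in $L^1$, uniformly in $i$. Hence $v_n:=\sup_i\E[Z_i^2]\to0$. With the convention $\alpha(r)=1$ for $r<0$, Davydov's inequality and dominated convergence give
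\[
n^{-d}\,\E\Big[\Big(\sum_iZ_i\Big)^2\Big]\le C\sum_{i\in\Z^d}\min\big(v_n,\alpha(|i|-C)^{\eta/(2+\eta)}\big)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{Remark}[Fields that are not strongly mixing]
Theorem~\ref{thm:error} involves no dependence condition. If $\sigma_d(T_n)\delta_n^{2\min(d,k+2)-\eps}\to0$, any limit theorem for $C_k(f_n)$ at the scale $\sqrt{\sigma_d(T_n)}$, or at a larger one, therefore passes to $\widehat C_k(f_n)$.
\end{Remark}

\begin{Remark}[Random clouds]
All bounds are uniform over clouds of mesh $\delta$, so they apply conditionally to clouds independent of $X$. For a Poisson cloud of large intensity $\lambda$, take $\delta^d=(\log\lambda)^2/\lambda$. The probability that some cube $I_i$ meeting $T_n$ is empty is $O(\sigma_d(T_n)\lambda^{1-\log\lambda})$. The convergence in law in Theorem~\ref{thm:clt} thus holds when $\sigma_d(T_n)\lambda_n^{-(2k_0+4)/d+\eps}\to0$ and $\lambda_n\to\infty$.
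\end{Remark}

\subsection{The resolution condition cannot be improved}

The fields of Example~\ref{ex:balls} satisfy the assumptions of Theorem~\ref{thm:clt} with constants independent of $q$. Under \eqref{eq:regime}, the proof above shows that $\sqrt{\sigma_d(T_n)}\,\E|\widetilde C_{k_0}^{T_n}-C_{k_0}^*|$ is bounded uniformly in $q$. At coarser resolutions this fails for every estimator, although these fields are isotropic and have a finite range of dependence.

\begin{Theorem}\label{thm:necessary}
Fix $k\in\{0,\ldots,d-1\}$, and consider separated clouds of meshes $\delta_n\le1$ with $\sigma_d(T_n)\delta_n^{2k+4}\to\infty$. For any functions $\Theta_n$ of the image in $T_n$ and any $K>0$,
\[
\liminf_{n\to\infty}\ \sup_q\ \PP\Big(\sqrt{\sigma_d(T_n)}\,|\Theta_n-C_k^*|>K\Big)\ge\frac12,
\]
where the supremum is over the fields $X_q$ of Example~\ref{ex:balls}.
\end{Theorem}

The proof is given in Section~\ref{sec:proofnecessary}. The critical mesh for the $k$-th curvature is thus $\sigma_d(T)^{-1/(2k+4)+o(1)}$. The exponent is $1/(2d+2)$ for the surface area and $1/4$ for the Euler characteristic. We do not determine what happens within the factor $\delta^{\eps}$ that separates the two theorems.

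\section{Auxiliary results and proofs for Section~\ref{sec:error}}\label{sec:proofs2}

\subsection{Proofs of the three tools}\label{sec:tools}

\begin{proof}[Proof of Lemma~\ref{lem:rice}]
Let $M$ be one plus the maximum of $|D^j(X-u)|$, $0\le j\le s+1$, over the $3$-neighbourhood of $U$. It has all moments, and $\Omega^c\subset\{M>\Lambda\}$.

Suppose that $M\le M_1$ and that $\nabla X$ vanishes at a point of $L\cap U$. Then $|X-u|\le CM_1h^2$ and $|\nabla X|\le CM_1h$ at one of $O(h^{-d})$ points of the grid $h\Z^d$. By \ref{A1}, this has probability $O(h^2)$. Letting $h\to0$ and then $M_1\to\infty$ proves the first claim.

Since $u$ is a regular value and $O,B$ are open, the coarea formula shows that the area in \eqref{eq:rice} is at most
\[
\liminf_{\tau\to0}\frac1{2\tau}\int_O\1_{\{|X-u|\le\tau,\ \nabla X\in B\}}|\nabla X|.
\]
Fatou's lemma and \ref{A1} give \eqref{eq:rice}.

The last claims are trivial for $k=d$, so let $k<d$ and $v\in(0,1]$. The principal curvatures of $L$ are at most $M/|\nabla X|$. The part of $L\cap U$ where $|\nabla X|\ge v$ is covered by $O((M/v)^d)$ balls of radius $cv/M$, in each of which $L$ is a graph of bounded slope. Its area is thus $O(M/v)$, and
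\[
|C_k|(U)\lesssim(M/v)^d+M^{d-1}J(v),\qquad J(v):=\int_{L\cap U\cap\{|\nabla X|<v\}}|\nabla X|^{1-d}\rmd\sigma_{d-1}.
\]
Summing \eqref{eq:rice} over dyadic ranges of $|\nabla X|$ gives $\E[J(v)]\lesssim v^2$. On $\{2^j\le M<2^{j+1}\}$, take $v=2^{-bj}$. The expectation of $|C_k|(U)$ on this event is
\[
\lesssim2^{(b+1)dj}\,\PP(M\ge2^j)+2^{(d-1-2b)j}.
\]
As $b$ is arbitrary, this is $O(2^{-aj})$ for every $a$. Summing over $j\ge0$, or over $2^{j+1}>\Lambda$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
The weights come from the norming set argument of \citet{JSW99}. Let $I_i^*$ be concentric with $I_i$ and of side $K\delta$, with $K$ an odd integer. For a polynomial $F$ of degree less than $N$, equivalence of norms gives $\sup_{I_i^*}|\nabla F|\le C(d,N)(K\delta)^{-1}\sup_{I_i^*}|F|$. Every point of $I_i^*$ is within $\sqrt d\,\delta$ of $\cP\cap I_i^*$. For large $K$, we deduce that $\sup_{I_i^*}|F|\le2\max_{\cP\cap I_i^*}|F|$. By the Hahn-Banach theorem, there are weights with $\sum_p|\omega_{i,p}|\le2\delta^d$ such that $\cD_i$ annihilates these polynomials. Taylor's formula gives \eqref{eq:quad}.

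Take a smooth compactly supported $\varphi$ with $|\widehat\varphi|\ge1$ on the unit ball, and put $\varphi_\lambda:=\lambda^d\varphi(\lambda\,\cdot)$. The cells have bounded overlap, and $\cD_i$ has total variation at most $3\delta^d$. If $\delta\lambda\le1$, it follows that $\|\mu*\varphi_\lambda\|_\infty\lesssim1$, and \eqref{eq:quad} gives $\|\mu*\varphi_\lambda\|_1\lesssim(\delta\lambda)^N$. If $\delta\lambda>1$, then $\|\mu*\varphi_\lambda\|_\infty\lesssim(\delta\lambda)^d$ and $\|\mu*\varphi_\lambda\|_1\lesssim1$. In both cases $\|\mu*\varphi_\lambda\|_2^2\lesssim(\delta\lambda)^d$, and Plancherel's identity gives \eqref{eq:spectrum}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
We define by induction on $m$ when a smooth symmetric $m\times m$ matrix function $A$ on a ball is \emph{tame}, with constants $(K_j)_{j\ge0}$. The empty matrix and the zero matrix are tame. Otherwise we require a number $\kappa>0$ such that, on the whole ball,
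\[
|A_{11}|\ge\kappa,\qquad|D^jA|\le K_j\kappa\quad(j\ge0),
\]
and we require the Schur complement $(A_{il}-A_{i1}A_{1l}/A_{11})_{i,l\ge2}$ to be tame. Multiplication by a scalar preserves tameness with the same constants. Composition with a map whose derivatives are bounded preserves it with new constants.

\emph{Step 1: after a rotation, $A:=D^2\gamma$ is tame on some ball $B(v_\gamma,c_1)\subset B(0,1)$, where $c_1$ and the constants depend only on $m$ and $s$.}

Assume $A\not\equiv0$. Let $P_j$ be the sum of the squares of all $j\times j$ minors of $A$. It is a polynomial of bounded degree, unchanged when $A$ is conjugated by a rotation. Let $l$ be the largest index with $P_l\not\equiv0$. A product of nonzero polynomials is nonzero, so by compactness
\[
\sup_{B(0,1/2)}\prod_{j\le l}P_j\ge c(m,s)\prod_{j\le l}\sup_{B(0,1)}P_j.
\]
Let $v_\gamma$ be the first point, in a fixed dense sequence of $B(0,1/2)$, where the product exceeds half its supremum over that ball. Then $P_j(v_\gamma)\ge c\sup_{B(0,1)}P_j$ for each $j\le l$.

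Rotate so that $A(v_\gamma)$ is diagonal, with entries of absolute values $\kappa_1\ge\cdots\ge\kappa_m$. Then $P_j(v_\gamma)^{1/2}$ is comparable to $\pi_j:=\kappa_1\cdots\kappa_j$. So every $j\times j$ minor is $O(\pi_j)$ on $B(0,1)$, and by equivalence of norms so are its derivatives. The leading principal minor $A_j$ equals $\pm\pi_j$ at $v_\gamma$. Hence $|A_j|\ge\pi_j/2$ on a ball $B(v_\gamma,c_1)$, for all $j\le l$.

Put $A_0:=1$. The entries of the $j$-th iterated Schur complement are minors of size $j+1$ divided by $A_j$, and its first entry is $A_{j+1}/A_j$. For $j<l$, these entries and their derivatives are $O(\kappa_{j+1})$, and the first is at least $c\kappa_{j+1}$ in absolute value. For $j=l$ the complement is zero or empty. This proves Step 1.

\emph{Step 2: let $D^2\phi$ be tame on $B(0,r)\subset\R^m$, $r\le1$. There is $c_2>0$, depending only on $m$, $r$ and $(K_j)$, such that every smooth $a$ supported in $B(0,c_2)$ satisfies}
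\begin{equation}\label{eq:induction}
\Big|\int ae^{\mathrm i\phi}\Big|^2\le C\sigma_m\{|v|\le r:|\nabla\phi(v)|\le CK\}+CK^{-n}.
\end{equation}
Here $C$ may also depend on $n$ and on bounds for the derivatives of $a$. The lemma follows by taking for $a_\gamma$ a fixed radial density of small support, centred at $v_\gamma$. We argue by induction on $m$, the case $m=0$ being trivial.

Suppose first that $D^2\phi\equiv0$ or $\kappa\le K$. Then all derivatives of $\phi$ of order at least two are $O(K)$. Let $C_1$ be large. If $|\nabla\phi(0)|\le C_1K$, the set in \eqref{eq:induction} is the whole ball for a suitable $C$. Otherwise, $\phi/|\nabla\phi(0)|$ has bounded derivatives and a gradient of norm at least $1/2$, and integration by parts gives $O(K^{-n})$.

Now let $\kappa>K$, and put $\Psi:=\partial_1\phi/\kappa$. Then $|\partial_1\Psi|\ge1$, the derivatives of $\Psi$ are bounded, and in particular $|\nabla\Psi|\le K_0$. If $|\Psi(0)|\ge2K_0c_2$, then $|\Psi|\ge K_0c_2$ on the support of $a$, and integration by parts in $v_1$ gives $O(\kappa^{-n})$.

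In the remaining case, write $v=(v_1,v')$, put $r':=r/(12K_0)$, and require $c_2\le r'$. Then $|\Psi(0,v')|\le r/4$ for $|v'|\le r'$. So $\Psi(\cdot,v')$ has a unique zero $\tau(v')$ in $[-r/2,r/2]$. It satisfies $|\tau|\le r/4$ and has bounded derivatives. Put $\phi_1(v'):=\phi(\tau(v'),v')$. Then $\nabla\phi(\tau(v'),v')=(0,\nabla\phi_1(v'))$, and $D^2\phi_1(v')$ is the Schur complement of $D^2\phi$ at $(\tau(v'),v')$. Thus $D^2\phi_1$ is tame on $B(0,r')$, with constants independent of $c_2$. We take $c_2$ small enough for the induction hypothesis to apply to $\phi_1$.

By Taylor's formula, $\phi(v)-\phi_1(v')=\pm\kappa(v_1-\tau)^2H(v)$, where $H\ge1/2$ is bounded along with its derivatives. The variable $y:=(v_1-\tau)\sqrt H$ satisfies $\partial_1y=|\Psi|/(2|y|)\ge1/(2\sqrt H)$. Changing variables from $v_1$ to $y$ gives
\[
\int ae^{\mathrm i\phi}\rmd v_1=\kappa^{-1/2}e^{\mathrm i\phi_1(v')}a_1(v'),\qquad a_1(v'):=\kappa^{1/2}\int e^{\pm\mathrm i\kappa y^2}\tilde a(y,v')\,\rmd y,
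\]
where $\tilde a$ has bounded support and bounded derivatives. The primitive $\int_0^ye^{\pm\mathrm i\kappa x^2}\rmd x$ is $O(\kappa^{-1/2})$. One integration by parts then shows that $a_1$ and its derivatives are bounded. Moreover, $a_1$ is supported in $B(0,c_2)$. By the induction hypothesis,
\[
\Big|\int ae^{\mathrm i\phi}\Big|^2\le C\kappa^{-1}\sigma_{m-1}\{|v'|\le r':|\nabla\phi_1(v')|\le CK\}+CK^{-n}.
\]
If $v'$ belongs to this set and $|v_1-\tau(v')|\le r/(4\kappa)$, then $|v|\le r$ and $|\nabla\phi(v)|\le CK+K_0$. Fubini's theorem now gives \eqref{eq:induction}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fit}}\label{sec:fit}

On $4Q$, every model satisfies $|D^jh|\lesssim r_Q^{1-j}$ for $j\ge1$, and one of its partial derivatives is identically $1$ or $-1$.

\emph{i)} Let $x\in2Q$ with $h_Q(x)\ge0$. Moving by $C\delta$ along the distinguished axis, we find $p\in\cP\cap4Q$ with $|p-x|\lesssim\delta$ and $h_Q(p)>\delta^d$. This point must be black. Likewise, if $h_Q(x)\le0$ there is a white point within $O(\delta)$ of $x$. If $x$ lies in $\partial H_Q$ or in $H_Q\triangle E$, then both $E$ and its complement come within $O(\delta)$ of $x$, and so does $L$.

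\emph{ii)} Let $Q$ be a dyadic cube that meets $B(x,10r)$, with $\Lambda r/2<r_Q\le\Lambda r$. Its side lies in $[\Lambda^2\delta,\Lambda^{-1}]$. We show that it is accepted. If $L$ misses $4Q$, the model with $\gamma\equiv-3$ and the appropriate sign fits. Otherwise pick $y\in L\cap4Q$, so that $|\nabla Y(y)|=\rho(y)\ge\rho(x)/2\ge\Lambda r_Q/2$. Choose $i$ maximizing $|\partial_iY(y)|$, and use the variable $z=(\cdot-c_Q)/r_Q$. As in \eqref{eq:graph}, $E$ is given in $4Q$ by one side of a graph $z_i=\bar g((z_l)_{l\ne i})$ over $[-2,2]^{d-1}$, with
\[
|\partial_l\bar g|\le2,\qquad|\bar g(0)|\le4d-2,\qquad|D^j\bar g|\lesssim\Lambda^{1-j}\quad(2\le j\le s+1).
\]
The Taylor polynomial of $\bar g$ of degree $s$ at $0$ has admissible coefficients, and its error is $O(\Lambda^{-s})\le\delta^d$. It therefore provides a model that fits.

These accepted cubes cover $B(x,10r)$. Hence $\sum_Q\chi_Q=1$ on this ball, and $\chi_Q$ vanishes on it whenever $r_Q\le\Lambda r/2$.

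\emph{iii)} We have just seen that $r_Q>\Lambda r/2$, so $B(x,10r)\subset3Q$. On this ball, $h_Q$ is within $O(r/\Lambda)$ of its affine approximation at $x$. Also $|g|\lesssim r/\Lambda^2$ and $\delta\le r/\Lambda^3$. So every point of $B(x,9r)$ with $z_d\ge0$ is within $r/\Lambda$ of a black point, and every point with $z_d\le0$ is within $r/\Lambda$ of a white one. Since $h_Q$ fits, $h_Q\ge-Cr/\Lambda$ on the upper half-ball and $h_Q\le Cr/\Lambda$ on the lower one. It follows that $|h_Q|\lesssim r/\Lambda$ on the equatorial disc and that $|\nabla_{z'}h_Q|\lesssim1/\Lambda$. As $|\nabla h_Q|\ge1$, we get $|\partial_{z_d}h_Q|\ge1/2$, and the sign must be positive. In the cylinder $\{|z'|\le5r,\ |z_d|\le5r\}$ we therefore have
\[
H_Q=\{z_d\ge g_Q(z')\},\qquad|g_Q|\lesssim r/\Lambda,\qquad|D^jg_Q|\lesssim(\Lambda r)^{1-j}\quad(1\le j\le s+1).
\]

Write $t=t(x)$, and let $F$ be the Taylor polynomial of degree $s$ of $g_Q-g$ at $0$. For $|z'|\le5r$ and $j\le3$,
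\begin{equation}\label{eq:taylor}
|D^j(g_Q-g-F)|\lesssim r^{1-j}\Lambda^{-s}\le t\,r^{-j}.
\end{equation}
Let $|z'|\le4r$. By the definition of $t(x)$, there is a black point $p=(p',p_d)$ with $|p'-z'|\lesssim r/\Lambda$ and $p_d\le g(p')+Ct$. The fit gives $p_d\ge g_Q(p')-2\delta^d$. Hence $F(p')\le Ct$. A white point gives in the same way a point $p''$ with $|p''-z'|\lesssim r/\Lambda$ and $F(p'')\ge-Ct$. Let $\|F\|$ denote the supremum of $|F|$ over $|z'|\le4r$. By equivalence of norms, $|D^jF|\lesssim r^{-j}\|F\|$ for $|z'|\le5r$. Consequently
\[
\|F\|\le Ct+C\Lambda^{-1}\|F\|.
\]
Thus $\|F\|\lesssim t$ and $|D^jF|\lesssim tr^{-j}$. With \eqref{eq:taylor}, this proves \emph{iii)}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:prooflower}

If two realizations have the same image, the two errors of $\Theta$ add up to at least the difference between the two values of $C_k(f)$. Recall also that $T$ contains $O(\delta^{-d})$ points of $\cP$. Below, $c'$ is a small constant.

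\emph{i)} With positive probability, $\Pi$ has a point $y\in B(0,1)$. Condition on such a $\Pi$ and on all marks except $v=v_y$ and $a=a_y$. Then $C_k(f)$ is a constant plus $c_ka^{k/2}\1_{\{a>0\}}$, and $a$ is uniform on $[-1,1]$.

Let $k\ge1$, and pair $a\in[\frac14,\frac12]$ with $a+c'\delta^d$. The images differ only if some $p\in\cP$ has $|p-z_y|^2\in(a,a+c'\delta^d]$. For each $v$, the values of $a$ for which this happens have measure $O(c')\le1/8$. The values of $C_k(f)$ differ by at least $c\delta^d$. Integrating over the other values of $a$ gives a mean error of at least $c\delta^d$.

For any $k$, put $r:=c'\delta$ and pair $a\in[r^2/2,r^2]$ with $a-\frac12<0$. The images agree unless $B(z_y,r)$ meets $\cP$, which has probability $O((r/\delta)^d)\le1/2$. The values of $C_k(f)$ differ by at least $cr^k$, so the mean error is at least $cr^{k+2}$. The two bounds together prove \emph{i)}; for $k=0$, note that $\min(d,2)=2$.

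\emph{ii)} The law of $X$ has full support in $C^2(B(0,5))$. Indeed, a compactly supported distribution that annihilates $X$ has a Fourier transform vanishing on an open set, and is therefore zero. Write $X=X'+\zeta\varrho$, where $\zeta=X(0)$, $\varrho$ is the correlation function, and $X'$ is independent of $\zeta$. Fix a large $A$. With positive probability, $X'$ is within distance $1$ of $x\mapsto-A|x|^2$ in $C^2(B(0,5))$. Condition on such an $X'$.

For $\zeta\in[u+1,u+3]$, the field is concave on $B(0,5)$. The set $E\cap B(0,5)$ is then a convex body that contains a fixed ball and is so small that $f=1$ and $\varrho\ge1/2$ on it. As $\zeta$ grows, its boundary moves outwards with normal speed $\varrho/|\nabla X|\ge c$. By the monotonicity of intrinsic volumes and Steiner's formula, $C_k(f)$ grows at a rate bounded below, for every $k\ge1$. Each point of $\cP$ changes colour at most once as $\zeta$ varies, and the density of $\zeta$ is bounded below on the interval. Pairing $\zeta\in[u+1,u+2]$ with $\zeta+c'\delta^d$, we conclude as in \emph{i)}. \qed

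\section{Auxiliary results and proofs for Section~\ref{sec:clt}}\label{sec:proofs3}

\subsection{Proof of Proposition~\ref{prp:debias}}\label{sec:proofdebias}

We begin with $k=d-1$, keeping the notation of the proof of Theorem~\ref{thm:error}. The plan is to compare $\widehat V$ with a stationary vector field that does not depend on the cloud.

\emph{The variable $Z$.} Let $b_E$ be the signed distance to $L$, positive inside $E$, and put
\[
V:=\big(1-\psi(|\nabla Y|/(8\rho_0))\big)\,\psi(b_E/w)\,\nabla b_E,\qquad G:=\1_{E\cap W}\dv(fV),
\]
where $V=0$ wherever one of the cutoffs vanishes. If neither vanishes at $x\in W$, then $x$ is within $w$ of a point $y\in L$ with $|\nabla Y(y)|\ge3\rho_0$. Near $y$, the graph representation \eqref{eq:graph} holds at a scale much larger than $w$. So $b_E$ is smooth near $x$, with $|D^jb_E|\lesssim\rho(y)^{1-j}$ for $1\le j\le s$. Consequently, for $j\le N+1$,
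\begin{equation}\label{eq:Vbounds}
|D^jV|\lesssim w^{-j}\ \text{ on }W,\qquad|D^j\widehat V|\lessapprox w^{-j}\ \text{ everywhere}.
\end{equation}
The fields $\1_{E\cap W}\dv V$ and $\1_{E\cap W}V$ are stationary. Hence $\E[G(x)]=A_0f(x)+A_1\cdot\nabla f(x)$, with constants $|A_0|,|A_1|\lesssim1/w$. By \eqref{eq:quad}, $|\E[\cD(G)]|\lesssim\delta^N/w\le\delta^{d+1}$. We define
\[
Z:=\E[\cD(G)]-\cD(G).
\]
This variable is centred and is determined by $X$ on $U^+$.

If $G$ is not identically zero on $I_i^*$, the graph representation gives $\sigma_{d-1}(L\cap B(\delta i,3w))\gtrsim w^{d-1}$. Each point lies in $O((w/\delta)^d)$ of these balls. So there are $O(w\delta^{-d}\sigma_{d-1}(L\cap U^+))$ such cells, and each contributes $O(\delta^d/w)$ to $\cD(G)$. This proves the almost sure bound on $Z$.

By \eqref{eq:Vbounds}, $Z$ and $\widetilde C_{d-1}(f)$ are bounded by a fixed power of $1/\delta$. In view of Lemma~\ref{lem:rice}, the event $\Omega^c$ is negligible in the two remaining estimates.

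\emph{The remainder.} Let $\nu=\nabla b_E$ be the inward normal on $L$, and put $F:=\dv(f(\widehat V-V))$. On $\Omega$, the divergence theorem gives
\begin{equation}\label{eq:decomp}
\widetilde C_{d-1}(f)-C_{d-1}(f)=-\cD(G)-\cD(\1_EF)+\int_Lf\,(\widehat V\cdot\nu-1)\,\rmd\sigma_{d-1}.
\end{equation}

Consider the points of $B(x_j,r_j)$ within $O(\delta)$ of $L$, and a cube $Q$ that contributes there. We claim that at these points
\begin{equation}\label{eq:distances}
|D^l(b_Q-b_E)|\lesssim t_jr_j^{-l},\qquad l=0,1,2.
\end{equation}
Indeed, rescale by $1/r_j$. By Lemma~\ref{lem:fit} \emph{iii)}, the two graphs are bounded in $C^3$ and $O(t_j/r_j)$-close in $C^2$. The point considered is at distance $O(\Lambda^{-3})$ from both, so its two nearest points differ by $O(t_j/r_j)$. The gradient and Hessian of a signed distance are smooth functions of that distance and of the first two derivatives of the graph at the nearest point. This gives \eqref{eq:distances}. At the same points we have $|b_Q|,|b_E|<w/2$, so $\widehat V=\sum_Q\chi_Q\nabla b_Q$ with $\sum_Q\chi_Q=1$.

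Since $\nabla b_Q$ and $\nu$ are unit vectors, on $L\cap B(x_j,r_j)$ we obtain
\[
1-\widehat V\cdot\nu=\tfrac12\sum_Q\chi_Q|\nabla b_Q-\nu|^2\lesssim t_j^2r_j^{-2}\lesssim\delta\,t_jr_j^{-2}.
\]
Elsewhere we use $|\widehat V|\le1$. The integral in \eqref{eq:decomp} is thus at most a constant times
\[
\delta\sum_jt_jr_j^{d-3}+\sigma_{d-1}(L\cap U\cap\{\rho<\rho_0\}).
\]
By \eqref{eq:mainsum} with $k=d-2$, and by \eqref{eq:area}, this has mean $\lessapprox\delta^{d+1}$ on $\Omega$.

To bound $\cD(\1_EF)$, we divide the cells that meet $U$ into three classes.
\begin{itemize}
\item[(a)] \emph{Cells that miss $L$.} On each of them $\1_E$ is constant. By \eqref{eq:quad} and \eqref{eq:Vbounds}, their total contribution is $\lessapprox\delta^Nw^{-N-1}=\Lambda^{-N}/w\le\delta^{d+1}$.
\item[(b)] \emph{Singular cells that meet $L$.} They contribute $\lessapprox\cN\delta^d/w$, which has mean $\lessapprox\delta^{d+1}$ on $\Omega$ by \eqref{eq:singular}.
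\item[(c)] \emph{The other cells.} Each lies in some $B(x_j,r_j)$, and this ball contains $O((r_j/\delta)^{d-1})$ of them. On such a cell $|\nabla Y|\ge8\rho_0$, so $\widehat V-V=\sum_Q\chi_Q\nabla(b_Q-b_E)$. By \eqref{eq:distances}, $|F|\lessapprox t_jr_j^{-2}$. The total contribution is $\lessapprox\delta\sum_jt_jr_j^{d-3}$, which was bounded above.
\end{itemize}
This proves the first estimate of the proposition.

\emph{The mean of $|Z|$.} Apply the same division to $\cD(G)$. Classes (a) and (b) are unchanged. In class (c) we have $|G|\lesssim1/r_j$, which gives a contribution $O(\delta\sum_jr_j^{d-2})$. By \eqref{eq:area}, $\E[\1_\Omega\sum_jr_j^{d-2}]\lessapprox\sum_RR^d\lesssim1$. Hence $\E|Z|\lessapprox\delta$.

\emph{The volume.} For $k=d$, the error is exactly $\cD(f\1_E)$. It is bounded, and its mean is $\PP(X(0)\ge u)\,\cD(f)=O(\delta^N)$. Let $Z$ be its centred version. On $\Omega$, the three classes contribute $O(\delta^N)$, $O(\delta^d\cN)$ and $O(\delta\sum_jr_j^{d-1})$, so again $\E|Z|\lessapprox\delta$. \qed

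\subsection{Proof of Theorem~\ref{thm:necessary}}\label{sec:proofnecessary}

We use Le Cam's two-point method with matched moments. The idea is to change the size distribution of the smallest balls while hardly changing the probability that they cover a given point.

Since $k<d$, the function $a^{k/2}$ is not a linear combination of the functions $a^{d/2+j}$, $0\le j\le d$. So there is a function $h$ on $(0,1]$, with $|h|\le1$, such that
\[
\int_0^1a^{d/2+j}h(a)\,\rmd a=0\quad(0\le j\le d),\qquad\int_0^1a^{k/2}h(a)\,\rmd a>0.
\]
Extend it to an odd function that vanishes outside $[-1,1]$. Put
\[
r_n:=\min\big(c_*\delta_n/3,\ \sigma_d(T_n)^{-1/(2k+5)}\big),\qquad q_n(a):=\tfrac12\big(1+h(a/r_n^2)\big).
\]
Then $q_n$ is an admissible density, and
\begin{equation}\label{eq:rn}
\sigma_d(T_n)\,r_n^{2k+4}\to\infty,\qquad\sigma_d(T_n)\,r_n^{2d+4}\to0.
\end{equation}
By \eqref{eq:ballsdensity}, the values of $C_k^*$ for $q_n$ and $q_0$ differ by $c\,r_n^{k+2}$, with $c>0$. For large $n$, this exceeds $2K/\sqrt{\sigma_d(T_n)}$.

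We now compare the laws of the two images. Given $\Pi$, the sets $S_y:=\{p\in\cP:|p-z_y|^2\le a_y\}$ are independent, and their union is the set of black points. Let $\nu_y$ be the difference between the laws of $S_y$ under $q_n$ and $q_0$. The two densities agree for $|a|>r_n^2$, and a ball of radius $r_n$ contains at most one point of $\cP$. So $\nu_y$ is carried by the empty set and the singletons, has total mass zero, and
\[
\nu_y(\{p\})=\frac{r_n^2}2\int_0^1h(a)\int_{B(p,r_n\sqrt a)}\pi(z-y)\,\rmd z\,\rmd a.
\]
Expand $\pi$ around $p-y$. The odd terms integrate to zero. The inner integral is therefore a linear combination of the powers $(r_n^2a)^{d/2+j}$, $0\le j\le d$, plus $O(r_n^{3d+2})$. By the choice of $h$, $\nu_y(\{p\})=O(r_n^{3d+4})$. Only the $O(\delta_n^{-d})=O(r_n^{-d})$ points within distance $2$ of $y$ matter, so $\nu_y$ has total variation $O(r_n^{2d+4})$.

The image in $T_n$ is determined by the sets $S_y$ with $\dist(y,T_n)\le2$, and there are $O(\sigma_d(T_n))$ of them. The total variation distance between the two laws of the image is thus $O(\sigma_d(T_n)r_n^{2d+4})$, which tends to zero by \eqref{eq:rn}. For large $n$, $\Theta_n$ cannot be within $K/\sqrt{\sigma_d(T_n)}$ of both values of $C_k^*$. The two probabilities of error therefore add up to at least $1-o(1)$. \qed

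\end{document}
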